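\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[single]{accents}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\refl}[1]{\accentset{\leftarrow}{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\EOEx}{\hspace*{0pt} \hfill $\triangleleft$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bLam}{\mathbf{\Lambda}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
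\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\clspan}{\overline{\operatorname{span}}}

\title[Sums of squares on the bidisk]{A short proof of the sums of
  squares theorem on the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Knese's sums of squares
theorem for polynomials that do not vanish on the open bidisk,
including its degree bounds, invertibility statements, and uniqueness.
The orthogonality relation behind the formula is deduced from
commutation relations among four half-plane projections.  Zeros on the
torus are then handled by Hurwitz's theorem.  No measures of infinite
mass, matrix Fej\'er-Riesz factorizations, or transfer function
realizations are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $n$ and $m$, and let $q \in \C[z,w]$ have degree
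at most $(n,m)$, that is, at most $n$ in $z$ and at most $m$ in $w$.
Its \emph{reflection} at the degree $(n,m)$ is
\[
\refl{q}(z,w) = z^n w^m \overline{q(1/\bar{z},1/\bar{w})}.
\]
When $q$ does not vanish on the bidisk $\D^2$, there are vector
polynomials $\bE$ and $\bF$ with
\begin{equation} \label{sos}
|q|^2 - |\refl{q}|^2 = (1-|z|^2)|\bE|^2 + (1-|w|^2)|\bF|^2
\end{equation}
on $\C^2$.  This formula goes back to Cole-Wermer \cite{CW99} and, in
an equivalent form, to Kummert \cite{aK89}.  It implies And\^{o}'s
inequality and the necessity part of Agler's Pick interpolation
theorem.  In general it does not determine $|\bE|$ and $|\bF|$.

\begin{example} \label{example}
Let $q = t-z-w$ with $t \geq 2$, and choose $a \geq b > 0$ with $ab=t$
and $a^2+b^2=t^2$.  Then
\[
|q|^2 - |\refl{q}|^2 = (1-|z|^2)|a-bw|^2 + (1-|w|^2)|b-az|^2.
\]
(See \cite{gK24} for $t=2$ and $t=3$.)  For $t>2$, exchanging $a$ and
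$b$ gives a different decomposition.  The displayed one is
distinguished by the fact that the zero of $a-bw$ lies outside $\D$.
As $t \searrow 2$, the polynomial $q$ acquires a zero at $(1,1)$, and
the zero of $a-bw$ arrives at the circle without entering the disk.
\EOEx
\end{example}

Knese \cite{gK10} showed that an invertibility condition of this kind
singles out one decomposition whenever $q$ has finitely many zeros on
the torus $\T^2 = (\partial \D)^2$.  The purpose of this paper is to
give a simpler proof of his theorem.

\begin{notation} \label{notation}
We write $\C^N[z,w]$ for the columns of $N$ polynomials, $|\cdot|$ for
the pointwise Euclidean norm, and $\bLam_N(z) =
(1,z,\dots,z^{N-1})^t$.  Vector polynomials $\bE \in \C^n[z,w]$ and
$\bF \in \C^m[z,w]$ of degrees at most $(n-1,m)$ and $(n,m-1)$
determine square matrix polynomials $E$ and $F$, of degrees at most
$m$ and $n$, through
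\[
\bE(z,w) = E(w)\bLam_n(z), \qquad \bF(z,w) = F(z)\bLam_m(w).
\]
They are reflected entry by entry, at their own degrees:
\[
\refl{\bE}(z,w) = z^{n-1}w^m \overline{\bE(1/\bar{z},1/\bar{w})},
\qquad
\refl{\bF}(z,w) = z^{n}w^{m-1} \overline{\bF(1/\bar{z},1/\bar{w})}.
\]
\end{notation}

We state the theorem in its unabridged form \cite[Theorem 8.1]{gK10}.

\begin{theorem}[Knese] \label{mainthm}
Suppose $q \in \C[z,w]$ has degree at most $(n,m)$, does not vanish on
$\D^2$, and vanishes at only finitely many points of $\T^2$.  Let
$S_1$ and $S_2$ be the sets of first and second coordinates of these
points.  Then there are $\bE \in \C^n[z,w]$, $\bF \in \C^m[z,w]$, and
$\bG \in \C^{nm}[z,w]$, of degrees at most $(n-1,m)$, $(n,m-1)$, and
$(n-1,m-1)$, with the following properties.
\begin{enumerate}
\item $E(w)$ is invertible for $w \in \overline{\D}\setminus S_2$.
\item $z^n\overline{F(1/\bar{z})}$ is invertible for $z \in
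  \overline{\D}\setminus S_1$.
\item Formula \eqref{sos} holds.
\item Suppose \eqref{sos} also holds for $\bE_1 = E_1(w)\bLam_n(z) \in
  \C^n[z,w]$ and $\bF_1 \in \C^m[z,w]$, with $E_1(w)$ invertible on
  $\D$.  Then $\bE_1 = V_1\bE$ and $\bF_1 = V_2\bF$ for constant
  unitary matrices $V_1$ and $V_2$.
\item On $\C^2$ we have
\begin{equation} \label{Gformula}
|\bE|^2 - |\refl{\bE}|^2 = (1-|w|^2)|\bG|^2, \quad
|\refl{\bF}|^2 - |\bF|^2 = (1-|z|^2)|\bG|^2.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark} \label{polarremark}
The functions $z^jw^k\bar{z}^{j'}\bar{w}^{k'}$ are linearly
independent on every nonempty open set.  Hence \eqref{sos} and
\eqref{Gformula} are equivalent to the polarized identities stated in
\cite{gK10}, in which $|z|^2$ is replaced by $z\bar{Z}$, $|\bE|^2$ by
$\ip{\bE(z,w)}{\bE(Z,W)}$, and so on.
\end{remark}

\begin{remark}
We know of three earlier approaches that allow zeros on the torus.

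The proof in \cite{gK10} uses orthogonal polynomials for the weight
$1/|q|^2$ on $\T^2$, which need not be integrable.  It involves the
ideal of square integrable polynomials, the Smirnov class, a
Cauchy-type kernel and a reproducing kernel identity from Knese
\cite{gK08}, and a transfer function argument to count dimensions.

Kummert's method \cite{aK89}, as simplified in Knese \cite{gK21},
obtains $E$ from the matrix Fej\'er-Riesz theorem for semidefinite
symbols.  It obtains $\bF$ by realizing a one variable matrix inner
function, and a further minimality argument shows that $m$ entries
suffice.

The method of Ball-Sadosky-Vinnikov \cite{BSV05}, Bickel \cite{kB12},
and Bickel-Knese \cite{BK13} splits $H^2 \ominus (\refl{q}/q)H^2$ into
shift invariant subspaces.  One must then identify their wandering
subspaces and compute the dimensions.

The last two methods also cover matrix valued inner functions, which
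we do not consider.  For Theorem \ref{mainthm}, we show that
orthonormal bases, the maximum principle, and Hurwitz's theorem in one
variable are enough.
\end{remark}

\begin{remark}
The simplification comes from two arguments which, to our knowledge,
are new.

The first is the proof of Proposition \ref{quadrantprop}.  That
proposition is a form of the orthogonality relation of
Geronimo-Woerdeman \cite{GW04}, the main difficulty when $q$ has no
zeros on the closed bidisk.  For other treatments of that case see
Knese \cite{gK08}, Woerdeman \cite{hW10}, and Geronimo-Iliev-Knese
\cite{GIK12}.  The closest statement is in \cite[Section 4]{GIK12},
where it is derived from a parametrized Christoffel-Darboux kernel.  We
derive it by playing four half-plane projections against each other.
Half-plane subspaces themselves are used in \cite{BSV05, kB12, BK13},
and the commutation of two perpendicular ones is familiar in prediction
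theory (see Cheng \cite{rC93}).

The second is the passage to zeros on the torus.  A limiting argument
for the bare formula \eqref{sos} is in \cite{gK08}, but
\cite[Remarks 1.6 and 1.7]{gK10} points to the difficulty of retaining
uniqueness in a limit.  We observe that one only has to keep $\det E$
from becoming identically zero, and that this can be checked at a
single point of the circle.

The other steps are known ideas, proved here for completeness.  The
uniqueness argument is that of \cite[Section 3]{gK10}.  Comparing two
orthonormal bases is the usual way to prove the one variable
Christoffel-Darboux formula (see \cite[Section 3]{gK24}).  Locating
zeros with the Pythagorean theorem is also classical, and is done the
same way in \cite[Section 5]{gK10}.
\end{remark}

\section{Outline}

Section \ref{sec:sos} contains three elementary lemmas, one of which
is item (4) of the theorem.  Section \ref{sec:BS} constructs $\bE$,
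$\bF$, and $\bG$ when $q$ has no zeros on the closed bidisk.  Section
\ref{sec:main} applies this to $q(rz,rw)$ and lets $r \nearrow 1$.  No
result from the papers cited above is assumed.

\section{Sums of squares lemmas and uniqueness} \label{sec:sos}

\begin{lemma} \label{unitarylemma}
If $\bA$ and $\bB$ are $\C^N$ valued polynomials, in one or two
variables, and $|\bA| = |\bB|$ on a nonempty open set, then $\bB =
V\bA$ for a constant unitary matrix $V$.
\end{lemma}

\begin{proof}
Comparing coefficients in $|\bA|^2 = |\bB|^2$, as in Remark
\ref{polarremark}, shows that the coefficient vectors of $\bA$ and of
$\bB$ have the same Gram matrix.  So a unitary carries the former to
the latter.
\end{proof}

\begin{lemma}[Uniqueness] \label{uniquelemma}
Let $E$ and $E_1$ be $n\times n$ matrix polynomials that are
invertible on $\D$.  Put $\bE = E(w)\bLam_n(z)$ and $\bE_1 =
E_1(w)\bLam_n(z)$, and suppose $\bF,\bF_1 \in \C^m[z,w]$ satisfy
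\begin{equation} \label{twodecomps}
(1-|z|^2)|\bE|^2 + (1-|w|^2)|\bF|^2 =
(1-|z|^2)|\bE_1|^2 + (1-|w|^2)|\bF_1|^2.
\end{equation}
Then $\bE_1$ and $\bF_1$ are constant unitary multiples of $\bE$ and
$\bF$.
\end{lemma}

\begin{proof}
For fixed $w \in \T$, \eqref{twodecomps} gives $|\bE(\cdot,w)| =
|\bE_1(\cdot,w)|$ on $\D$.  By Lemma \ref{unitarylemma}, the rational
function $\Psi = E_1E^{-1}$ is therefore unitary at all but finitely
many points of $\T$.  So it has no poles on $\T$, and by hypothesis it
has none in $\D$.  The maximum principle gives $\|\Psi\| \leq 1$ on
$\D$, whence $|\bE_1| \leq |\bE|$ on $\D^2$.  By symmetry $|\bE_1| =
|\bE|$ on $\D^2$, and then $|\bF_1| = |\bF|$ there by
\eqref{twodecomps}.  Now apply Lemma \ref{unitarylemma} to each pair.
\end{proof}

The third lemma is the classical fact that the Schur-Cohn matrix of a
stable polynomial is nonsingular.

\begin{lemma} \label{ranklemma}
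Let $p \in \C[z]$ have degree at most $n$ and no zeros on
$\overline{\D}$, and put $\refl{p}(z) = z^n\overline{p(1/\bar{z})}$.
If $A$ is an $n\times n$ matrix and $\bA = A\bLam_n(z)$ satisfies
\[
|p|^2 - |\refl{p}|^2 = (1-|z|^2)|\bA|^2,
\]
then $A$ is invertible.
\end{lemma}

\begin{proof}
The polynomial $\refl{p}$ has degree exactly $n$, and all of its zeros
are in $\D$.  So the ring $\C[z]/(\refl{p})$ has dimension $n$, and $p$
is a unit in it.  Let $\mathcal{I}$ be the linear span of the entries
of $\bA$ in this ring.  By Lemma \ref{unitarylemma}, the entries of
$(p,z\bA)$ are linear combinations of those of $(\refl{p},\bA)$.  Hence
$p \in \mathcal{I}$ and $z\mathcal{I} \subset \mathcal{I}$.  Thus
$\mathcal{I}$ is an ideal containing a unit, so it has dimension $n$,
and the rows of $A$ are independent.
\end{proof}

\section{Bernstein-Szeg\H{o} measures and half-planes} \label{sec:BS}

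In this section $q$ has degree at most $(n,m)$ and no zeros on the
\emph{closed} bidisk.  Let $\sigma$ be normalized Lebesgue measure on
$\T^2$, and set
\[
d\mu = \frac{d\sigma}{|q|^2}.
\]
The space $L^2(\mu)$ is $L^2(\sigma)$ with an equivalent norm.
Orthogonality, projections, and the norm $\|\cdot\|$ will all refer to
$L^2(\mu)$, where multiplication by $z$ and by $w$ are unitary.

\begin{notation} \label{halfplanes}
Let $\cP_{a,b}$ be the space of polynomials of degree at most $(a,b)$,
and abbreviate $\cP = \cP_{n-1,m-1}$.  With $(j,k)$ ranging over
$\mathbb{Z}^2$, define the right, left, up, and down subspaces
\[
\begin{aligned}
\cR &= \clspan\{z^jw^k : j \geq 0\}, &\qquad
\cL &= \clspan\{z^jw^k : j < n\}, \\
\cU &= \clspan\{z^jw^k : k \geq 0\}, &
\cD &= \clspan\{z^jw^k : k < m\}.
\end{aligned}
\]
Each consists of the functions whose Fourier coefficients are
supported in the indicated half-plane.  In particular, $\cR \cap \cL
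\cap \cU \cap \cD = \cP$.
\end{notation}

Multiplication by $q$ is a unitary map from $L^2(\sigma)$ onto
$L^2(\mu)$, so $\{z^jw^kq\}$ is an orthonormal basis of $L^2(\mu)$.
Since the Taylor series of $1/q$ converges uniformly on $\T^2$, we have
$q\cR = \cR$ and $q\cU = \cU$.  That is,
\begin{equation} \label{RU}
\cR = \clspan\{z^jw^kq : j \geq 0\}, \qquad
\cU = \clspan\{z^jw^kq : k \geq 0\}.
\end{equation}
The antiunitary map $f \mapsto z^{n-1}w^{m-1}\bar{f}$ takes $\cR$ onto
$\cL$, $\cU$ onto $\cD$, and $z^jw^kq$ to $z^{-1-j}w^{-1-k}\refl{q}$.
Hence $\{z^jw^k\refl{q}\}$ is also an orthonormal basis, and
\begin{equation} \label{LD}
\cL = \clspan\{z^jw^k\refl{q} : j < 0\}, \qquad
\cD = \clspan\{z^jw^k\refl{q} : k < 0\}.
\end{equation}

The next proposition is the heart of the proof.  It says that the
opposite quadrants $\cR\cap\cD$ and $\cL\cap\cU$ are perpendicular apart
from their overlap $\cP$.

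\begin{prop} \label{quadrantprop}
If $f \in \cR\cap\cD$ and $f \perp \cP$, then $f \perp \cL\cap\cU$.
\end{prop}

\begin{proof}
Write $P_{\cR}, P_{\cL}, P_{\cU}, P_{\cD}$ for the orthogonal
projections onto the four subspaces.  By \eqref{RU}, $P_{\cR}$ and
$P_{\cU}$ are diagonal in the same basis, so they commute.  By
\eqref{LD}, so do $P_{\cD}$ and $P_{\cL}$.  Next,
\[
\cR^{\perp} = \clspan\{z^jw^kq : j<0\} \subset \cL,
\]
because $q$ has degree at most $n$ in $z$.  So $P_{\cR}$ commutes with
$P_{\cL}$.  Likewise $\cU^{\perp} \subset \cD$, so $P_{\cD}$ commutes
with $P_{\cU}$.

Thus $P_{\cR}$ and $P_{\cD}$ both leave $\cL\cap\cU$ invariant.  Being
self-adjoint, they commute with the orthogonal projection $Q$ onto
$\cL\cap\cU$.  It follows that $Qf$ is still in $\cR\cap\cD$.  Hence
$Qf \in \cP$, and $\|Qf\|^2 = \ip{Qf}{f}_\mu = 0$.
\end{proof}

Now let the entries of $\bG$, $\bE$, and $\bF$ be orthonormal bases of
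\begin{equation} \label{EFG}
\cP, \qquad \cP_{n-1,m}\ominus w\cP, \qquad \text{and} \qquad
\cP_{n,m-1}\ominus \cP
\end{equation}
respectively.  These spaces have dimensions $nm$, $n$, and $m$, so the
three vectors have the sizes and degrees required in Theorem
\ref{mainthm}.

\begin{prop} \label{stableprop}
These vectors satisfy \eqref{sos} and \eqref{Gformula}, and the
matrices $E(w)$ and $z^n\overline{F(1/\bar{z})}$ are invertible on
$\overline{\D}$.
\end{prop}

\begin{proof}
Two orthonormal bases of a finite dimensional space of polynomials
differ by a constant unitary matrix.  Viewed as vector polynomials,
they therefore have the same Euclidean norm at each point of $\C^2$.
So \eqref{sos} will follow, after canceling $|w\bG|^2$, once we show
that
\[
(w\bG,\ \bE,\ \bF,\ \refl{q}) \qquad \text{and} \qquad
(w\bG,\ w\bF,\ z\bE,\ q)
\]
are orthonormal bases of $\cP_{n,m}$.  Each list consists of
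$(n+1)(m+1)$ unit vectors in $\cP_{n,m}$, so only orthogonality is in
question.

In the first list, $(w\bG,\bE)$ is an orthonormal basis of
$\cP_{n-1,m} \subset \cL\cap\cU$.  The entries of $\bF$ lie in
$\cR\cap\cD$ and are orthogonal to $\cP$, so they are orthogonal to
$\cL\cap\cU$ by Proposition \ref{quadrantprop}.  By \eqref{LD},
$\refl{q}$ is orthogonal to $\cL$ and to $\cD$, and hence to all the
earlier entries.

In the second list, $(w\bG,w\bF)$ is an orthonormal basis of
$w\cP_{n,m-1} \subset zw(\cL\cap\cU)$.  The entries of $w^{-1}\bE$ lie
in $\cR\cap\cD$ and are orthogonal to $\cP$, so those of $z\bE$ are
orthogonal to $zw(\cL\cap\cU)$ by Proposition \ref{quadrantprop}.  By
\eqref{RU}, $q$ is orthogonal to $w\cU$ and to $z\cR$, and hence to all
the earlier entries.  This proves \eqref{sos}.

Reflection is antiunitary.  On $\cP_{n-1,m}$ it takes $w\cP$ onto
$\cP$, so $(w\bG,\bE)$ and $(\bG,\refl{\bE})$ are both orthonormal
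bases of $\cP_{n-1,m}$.  On $\cP_{n,m-1}$ it takes $\cP$ onto $z\cP$,
so $(\bG,\bF)$ and $(z\bG,\refl{\bF})$ are both orthonormal bases of
$\cP_{n,m-1}$.  This proves \eqref{Gformula}.

Finally, suppose $E(w_0)$ is singular.  Then some nonzero linear
combination $e$ of the entries of $\bE$ vanishes on the line $w=w_0$,
so $e = (w-w_0)g$ with $g \in \cP$.  Since $e \perp wg$,
\[
|w_0|^2\|g\|^2 = \|wg-e\|^2 = \|g\|^2 + \|e\|^2 > \|g\|^2,
\]
and $|w_0|>1$.  The same argument, with the variables exchanged,
applies to the basis $\refl{\bF}$ of $\cP_{n,m-1}\ominus z\cP$.  As
\begin{equation} \label{Frefl}
\refl{\bF}(z,w) = z^n\overline{F(1/\bar{z})}\,(w^{m-1},\dots,w,1)^t,
\end{equation}
it shows that $z^n\overline{F(1/\bar{z})}$ is invertible on
$\overline{\D}$.
\end{proof}

\section{Proof of the main theorem} \label{sec:main}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $0<r<1$, the polynomial $q_r(z,w) = q(rz,rw)$ has no zeros on the
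closed bidisk.  Let $\bE_r,\bF_r,\bG_r$ be the vectors that Section
\ref{sec:BS} attaches to it.  By Proposition \ref{stableprop},
\[
(1-|z|^2)|\bE_r|^2 + (1-|w|^2)|\bF_r|^2 \leq |q_r|^2, \qquad
(1-|w|^2)|\bG_r|^2 \leq |\bE_r|^2.
\]
So the three vectors are bounded on $\{|z|,|w| \leq 1/2\}$ uniformly in
$r$, and hence their coefficients are bounded.  Along some sequence $r
\nearrow 1$ they converge coefficientwise to vector polynomials
$\bE,\bF,\bG$ with the same sizes and degree bounds.  The identities
\eqref{sos} and \eqref{Gformula} pass to the limit, which proves (3)
and (5).

To prove (1), first let $w_0 \in \T\setminus S_2$ and $p =
q(\cdot,w_0)$.  Then $p$ has no zeros on $\T$, and it is the limit of
the polynomials $q_r(\cdot,w_0)$, which have none in $\D$.  By
Hurwitz's theorem, $p$ has no zeros on $\overline{\D}$.  Since
$\refl{q}(\cdot,w_0) = w_0^m\refl{p}$, setting $w=w_0$ in \eqref{sos}
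gives
\[
|p|^2 - |\refl{p}|^2 = (1-|z|^2)|E(w_0)\bLam_n(z)|^2.
\]
So $E(w_0)$ is invertible by Lemma \ref{ranklemma}.  Such points $w_0$
exist because $S_2$ is finite, and therefore $\det E \not\equiv 0$.
Now $\det E$ is the limit of the polynomials $\det E_r$, which have no
zeros in $\D$ by Proposition \ref{stableprop}.  By Hurwitz's theorem
again, $\det E$ has no zeros in $\D$.  This proves (1).

For $z \in \T$, \eqref{sos} and \eqref{Gformula} give $|q|^2 -
|\refl{q}|^2 = (1-|w|^2)|\refl{\bF}|^2$.  In view of \eqref{Frefl}, the
preceding paragraph applies with the variables exchanged and with
$\refl{\bF}$ in place of $\bE$.  This proves (2).

Item (4) follows from (1) and Lemma \ref{uniquelemma}.
\end{proof}

\begin{remark}
The hypothesis on the zeros in $\T^2$ was used only to find points of
$\T$ outside $S_1$ and $S_2$.  So (3) and (5) have been proved for
every $q$ of degree at most $(n,m)$ with no zeros on $\D^2$.  Without
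the hypothesis, the other alternative in Hurwitz's theorem can occur.
For $q = 1-zw$ and $n=m=1$ we have $|q| = |\refl{q}|$, which forces
$\bE = \bF = 0$.
\end{remark}

\section*{Index of notation}

\begin{center}
\begin{tabular}{|l|l|} \hline
$\bLam_N$, $E$, $F$, $\refl{\bE}$, $\refl{\bF}$ & Notation
\ref{notation} \\ \hline
$S_1$, $S_2$ & Theorem \ref{mainthm} \\ \hline
$\cP_{a,b}$, $\cP$, $\cR$, $\cL$, $\cU$, $\cD$ & Notation
\ref{halfplanes} \\ \hline
$\bG$, $\bE$, $\bF$ as orthonormal bases & Equation \eqref{EFG} \\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BSV05} J.~A. Ball, C.~Sadosky, and V.~Vinnikov,
\emph{Scattering systems with several evolutions and multidimensional
input/state/output systems}, Integral Equations Operator Theory
\textbf{52} (2005), 323--393.

\bibitem{kB12} K.~Bickel, \emph{Fundamental Agler decompositions},
Integral Equations Operator Theory \textbf{74} (2012), 233--257.
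arXiv:1206.0283.

\bibitem{BK13} K.~Bickel and G.~Knese, \emph{Inner functions on the
bidisk and associated Hilbert spaces}, J. Funct. Anal. \textbf{265}
(2013), 2753--2790.  arXiv:1207.2486.

\bibitem{rC93} R.~Cheng, \emph{The spectral measure of a regular
stationary random field with the weak or strong commutation property},
Ann. Probab. \textbf{21} (1993), 1263--1274.

\bibitem{CW99} B.~J. Cole and J.~Wermer, \emph{Ando's theorem and sums
of squares}, Indiana Univ. Math. J. \textbf{48} (1999), 767--791.

\bibitem{GIK12} J.~S. Geronimo, P.~Iliev, and G.~Knese,
\emph{Orthogonality relations for bivariate Bernstein-Szeg\H{o}
measures}, arXiv:1111.5658.

\bibitem{GW04} J.~S. Geronimo and H.~J. Woerdeman, \emph{Positive
extensions, Fej\'er-Riesz factorization and autoregressive filters in
two variables}, Ann. of Math. (2) \textbf{160} (2004), 839--906.

\bibitem{gK08} G.~Knese, \emph{Bernstein-Szeg\H{o} measures on the two
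dimensional torus}, Indiana Univ. Math. J. \textbf{57} (2008),
1353--1376.  arXiv:math/0702203.

\bibitem{gK10} G.~Knese, \emph{Polynomials with no zeros on the
bidisk}, Anal. PDE \textbf{3} (2010), 109--149.  Numbered references
are to the arXiv version of September 2009.

\bibitem{gK21} G.~Knese, \emph{Kummert's approach to realization on
the bidisk}, arXiv:1907.13191.

\bibitem{gK24} G.~Knese, \emph{Rational inner functions on the
polydisk---a survey}, arXiv:2409.14604.

\bibitem{aK89} A.~Kummert, \emph{Synthesis of two-dimensional lossless
$m$-ports with prescribed scattering matrix}, Circuits Systems Signal
Process. \textbf{8} (1989), 97--119.

\bibitem{hW10} H.~J. Woerdeman, \emph{A general Christoffel-Darboux
type formula}, Integral Equations Operator Theory \textbf{67} (2010),
203--213.

\end{thebibliography}

\end{document}
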